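\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QB}{\mathbb{Q}\langle\mathcal{B}\rangle}
\newcommand{\KB}{K\langle\mathcal{B}\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bk}{\boldsymbol{k}}
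\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\ICF}{I_{\mathrm{CF}}}
\newcommand{\Ialg}{I^{\mathrm{alg}}_{\mathrm{CF}}}
\newcommand{\BZ}{\mathrm{BZ}}
\newcommand{\SZ}{\mathrm{SZ}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Confluence relations via generic denominators]{Confluence relations for $q$-multiple zeta values\\ via generic denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose introduced confluence relations for $q$-analogues of multiple zeta values. He proved that they hold, that they include the stuffle product relations, and that a conjectural identity makes them include the Bradley--Zhao and Schlesinger--Zudilin dualities. We give a shorter proof using only formal power series. The main point is that, for polylogarithms with one variable argument, his reduction procedure stays valid when the factors $1/(1-q^m)$ are replaced by indeterminates. Its output can then be identified without running it. By a separate argument, we also prove the conjectural identity.
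\end{abstract}

\maketitle

\section{Introduction}

A basic problem about multiple zeta values, and about their $q$-analogues ($q$MZVs), is to find one family of relations that accounts for all the others. The confluence relations of Hirose and Sato \cite{HS} are a candidate in the classical case, and Hirose \cite{Hi} recently constructed a counterpart for the Schlesinger--Zudilin (SZ) model of $q$MZVs. A recursively defined map $\varphi$ rewrites a $q$-multiple polylogarithm ($q$MPL) depending on $z$ as a combination of $q$MPLs in which only the last argument depends on $z$. The regularized value at $z=1$ is a confluence relation.

The main result of \cite{Hi} has three parts. The confluence relations hold among $q$MZVs \cite[Theorem 27]{Hi}. They include the stuffle product relations \cite[Theorem 32]{Hi}. Finally, if a conjectural refinement of Yamamoto's $q$-duality \cite{Ya} is true, they include the Bradley--Zhao (BZ) duality \cite{Br} and the SZ duality \cite{Zh2}; see \cite[Theorems 41 and 42]{Hi}. The first part is proved there using meromorphic continuation and a residue formula for the regularization. The second rests on a commutation rule for the stuffle product and the formal $q$-derivative, obtained by sorting the terms of a stuffle product into classes and matching them \cite[Appendix B.3]{Hi}. We know of no other proof.

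We reprove the three parts as Theorems \ref{thm:valid}, \ref{thm:stuffle} and \ref{thm:dual}, without the continuation, the residue formula or the commutation rule. Any family of power series satisfying the recursion behind $\varphi$ is expanded correctly by $\varphi$. Applied to the $q$MPLs, this gives the first part after truncating the series. Applied to series in which each $1/(1-q^m)$ is replaced by an indeterminate, it gives the second part, because these series have only one expansion. The same principle has a third application, which is not needed for the first two: it proves \cite[Conjectures 37 and 38]{Hi}, so that the inclusion of the dualities becomes unconditional (Theorem \ref{thm:conj}).

Several ingredients come from earlier work. The induction in Proposition \ref{prop:real} is that of \cite[Proposition 20]{Hi}, and our proofs of Lemma \ref{lem:path} and Theorem \ref{thm:dual} are condensed forms of Hirose's. Lemma \ref{lem:geom} is the computation behind Zhao's $q$-difference formula \cite{Zh1}. Realizing stuffle products by quasi-symmetric series is standard \cite{Ho}, as is regularization by truncated sums \cite{IKZ}. Seki \cite{Se2} uses truncated sums to prove classical confluence relations. In the proof of the conjecture, Lemma \ref{lem:H} is a $q$-version of a known property of harmonic sums (cf.\ \cite{AS}), and the exchange of linear factors is borrowed from the deformation theory of difference equations \cite{JS,Bo}. The conjecture of Hirose settled in \cite{Se1} is a different one, which concerns values of iterated $q$-integrals.

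Section \ref{sec:idea} shows the idea in an example, and Section \ref{sec:def} recalls the definitions. Sections \ref{sec:real}, \ref{sec:stuffle} and \ref{sec:dual} prove the three parts in turn. Section \ref{sec:conj} proves the conjecture, and Section \ref{sec:further} lists two remaining questions. Appendix \ref{app:path} checks that $\varphi$ is well defined. No result of \cite{Hi} is assumed.

\subsection*{Notation}

We treat $q$ as an indeterminate and put $K\coloneqq\Q(q)$. The $q$MZVs converge for $|q|<1$, so relations among them in $\Q[[q]]$ also hold for such complex $q$. We write $\Q\cX$ for the vector space with basis $\cX$, and $|\bk|\coloneqq k_1+\dots+k_d$ for $\bk=(k_1,\dots,k_d)$. A sum over $\bmm$ runs over all integers $0=m_0<m_1<\dots<m_d$.

\section{The idea in an example}\label{sec:idea}

Let $t_1,t_2,\dots$ be indeterminates, and put
\[
M_{k_1,\dots,k_d}(x_1,\dots,x_d)\coloneqq\sum_{\bmm}\prod_{i=1}^d x_i^{m_i}t_{m_i}^{k_i}.
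\]
For $t_m=1/(1-q^m)$ this is a $q$MPL, and the $q$-difference $f(z)\mapsto f(z)-f(qz)$ divides the coefficient of $z^m$ by $t_m$. This division also makes sense for indeterminate $t_m$. Applied to $M_{1,k}(x,a)$ with $x=zq$ and $a=q^k$, it gives
\[
\sum_{0<m<n}x^m a^n t_n^k=\frac{x}{1-x}M_k(a)-\frac{1}{1-x}M_k(ax).
\]
Multiplying the coefficient of $z^m$ by $t_m$ again, we find
\[
M_{1,k}(x,a)=M_k(a)M_1(x)-M_{k+1}(ax)-M_{k,1}(a,x).
\]
This is exactly the computation that $\varphi$ performs, and it did not use the values of the $t_m$. For indeterminate $t_m$, products such as those on the right are linearly independent. So any expansion of this shape, however it was found, must be the one produced by $\varphi$.

\section{Review of the confluence relations}\label{sec:def}

The definitions in this section are those of \cite{Hi}, in slightly shorter notation.

\subsection{Words and SZ $q$MZVs}

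Let $\QB$ be the free algebra on the letters $b_0,b_1,\dots$, and let $\QB^0$ be spanned by the words not ending in $b_0$, including the empty word $1$. We identify the span of the letters with $\Q[\beta]$ by $b_k=\beta^k$, and write $\diamond$ for the product of $\Q[\beta]$. The stuffle product has unit $1$ and satisfies
\begin{equation}\label{eq:stuffle}
cw*c'w'=c(w*c'w')+c'(cw*w')+(c\diamond c')(w*w')
\end{equation}
for letters $c,c'$. For a word $w\in\QB^0$, the product $w*b_0^{*j}$ is $j!\,wb_0^j$ plus words with fewer final letters $b_0$. Hence each element of $\QB$ is uniquely a sum $\sum_j w_j*b_0^{*j}$ with $w_j\in\QB^0$. The map $\reg_*$ sends it to $w_0$.

Define a linear map $L$ on $\QB$ by
\[
L(b_{k_1}\cdots b_{k_d})(z)\coloneqq\sum_{\bmm}z^{m_d}\prod_{i=1}^d\Bigl(\frac{q^{m_i}}{1-q^{m_i}}\Bigr)^{k_i},
\]
and let $Z_N(w)$ be the sum of the coefficients of $z^0,\dots,z^N$ in $L(w)$. The SZ $q$MZV of $w\in\QB^0$ is $Z(w)\coloneqq L(w)(1)\in\Q[[q]]$. Since \eqref{eq:stuffle} is the rule for multiplying nested sums, $Z_N$ is multiplicative for $*$. Moreover,
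\begin{equation}\label{eq:ZN}
Z_N(b_0)=N,\qquad Z_N(w)\equiv Z(w)\pmod{q^N}\quad(w\in\QB^0).
\end{equation}

\subsection{Formal $q$MPLs}

For $n\in\Z$, let $\cF^n$ be the set of symbols $\LL_{k_1,\dots,k_d}(x_1,\dots,x_d)$ with $d\geq0$, $k_i\geq1$ and
\[
x_i=(zq^n)^{\varepsilon_i-\varepsilon_{i+1}}q^{s_i}\qquad(\varepsilon_i\in\{0,1\},\ \varepsilon_{d+1}=0,\ s_i\in\Z),
\]
such that, for $1\leq i\leq d$,
\begin{gather}
0\leq s_i\leq k_i,\label{eq:bounds}\\
s_i+\dots+s_d>0\quad\text{if }\varepsilon_i=0.\label{eq:tail}
\end{gather}
We call $\bk$ the index, $|\bk|$ the weight and the $s_i$ the exponents. The empty symbol is $\LL(\emptyset)$. Put $\cF\coloneqq\bigcup_n\cF^n$. We need four subsets, each containing $\LL(\emptyset)$:
\begin{itemize}
\item $\cC\subset\cF$, the symbols independent of $z$;
\item $\cF_{\leq1}\subset\cF$, the symbols with at most one argument depending on $z$;
\item $\cC^n_z\subset\cF^n$, the symbols in which exactly the last argument depends on $z$;
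\item $\cG\subset\cF^0$, the symbols with $s_d\geq1$.
\end{itemize}
For $u\in\cF^0$, let $\pi(u)\in\QB$ be the concatenation of the elements $\beta^{s_i}(1+\beta)^{k_i-s_i}$ for $i=1,\dots,d$. This one map covers $\pi$, $\pi_z$ and $\pi(\,\cdot\,|_{z=1})$ of \cite{Hi}. Note that
\begin{equation}\label{eq:beta}
\beta^s(1+\beta)^{k-s}=\frac{y^s}{(1-y)^k}\qquad\text{for }\beta=\frac{y}{1-y}.
\end{equation}

\subsection{The operators $\partial$ and $S$}

Put $e_0\coloneqq1$ and $e_{q^{-n}}\coloneqq-zq^n/(1-zq^n)$. These elements of $K[[z]]$ are linearly independent, so they can serve as the formal symbols $e_b$ of \cite{Hi}. Let $\Omega^n\coloneqq\Q e_0+\Q e_{q^{-n}}$ and $\Omega\coloneqq\sum_n\Omega^n$.

Suppose that the argument $x_j$ of a symbol $v$ depends on $z$. If $k_j>1$, put $D_jv\coloneqq v_{\downarrow}\otimes e_0$, where $v_\downarrow$ has $k_j$ lowered by one. If $k_j=1$, put
\[
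D_jv\coloneqq v_{\leftarrow}\otimes\frac{x_j}{1-x_j}-v_{\rightarrow}\otimes\frac{1}{1-x_j}.
\]
Here $v_\leftarrow$ (resp.\ $v_\rightarrow$) is obtained by deleting position $j$ and multiplying $x_{j-1}$ (resp.\ $x_{j+1}$) by $x_j$. For $j=1$ we obtain $v_\leftarrow$ by deletion alone, and for $j=d$ we put $v_\rightarrow\coloneqq0$.

An argument $zq^r$ or $z^{-1}q^{1-r}$ of $u\in\cF$ is said to have level $r$. The standard path from $u$ to $u(qz)$ substitutes $qz$ for $z$ in one argument at a time, by increasing level in $u$, and from right to left within a level. A step from $v$ to $v'$ at position $j$ contributes $D_jv$ if it multiplies $x_j$ by $q$, and $-D_jv'$ if it divides $x_j$ by $q$. The sum of these contributions is $\partial u$.

\begin{lem}\label{lem:path}
Let $u\in\cF^n$. For each step of its standard path, there is $n'\in\{n,n+1\}$ such that both ends of the step lie in $\cF^{n'}$ and its contribution lies in $\Q\cF^{n'}\otimes\Omega^{n'}$.
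\end{lem}

The proof is in Appendix \ref{app:path}. Next, $S$ is defined on each $\Q\cC_z^n\otimes\Omega^n$ by
\begin{align*}
S\bigl(\LL_{k_1,\dots,k_d}(x_1,\dots,x_d)\otimes e_0\bigr)&\coloneqq\LL_{k_1,\dots,k_{d-1},k_d+1}(x_1,\dots,x_d),\\
S\bigl(\LL_{k_1,\dots,k_d}(x_1,\dots,x_d)\otimes e_{q^{-n}}\bigr)&\coloneqq-\LL_{k_1,\dots,k_d,1}\bigl(x_1,\dots,x_{d-1},x_d/(zq^n),zq^n\bigr)
\end{align*}
for $d\geq1$. For $d=0$ the two values are $0$ and $-\LL_1(zq^n)$. The symbols on the right lie in $\cC_z^n\cap\cC_z^{n-1}$. Their standard paths have a single step, which gives
\begin{equation}\label{eq:dS}
\partial S(v\otimes e_b)=v\otimes e_b\qquad\text{unless }v\otimes e_b=\LL(\emptyset)\otimes e_0.
\end{equation}

\subsection{The relations}

Define a linear map $\varphi$ on $\Q\cF$ by recursion on the weight:
\[
\varphi(u)\coloneqq\begin{cases}
u\otimes\LL(\emptyset)&(u\in\cC),\\
(\id\otimes S)(\varphi\otimes\id)(\partial u)&(u\in\cF\setminus\cC).
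\end{cases}
\]
By Lemma \ref{lem:path} and induction, this is well defined and $\varphi(\Q\cF^n)\subset\Q\cC\otimes\Q\cC^n_z$. We therefore have a map
\[
\varphi^\pi\coloneqq(\pi\otimes\pi)\circ\varphi\colon\Q\cF^0\longrightarrow\QB^0\otimes\QB.
\]

\begin{defn}[Confluence relations]
Let $\mathcal{S}$ be the symmetric algebra of the vector space $\QB^0$, with product $\odot$, and put $m_\odot(w\otimes w')\coloneqq w\odot w'$. The ideal $\Ialg\subset\mathcal{S}$ is generated by the difference of the empty word and the unit of $\mathcal{S}$, together with the elements
\[
\cf(u)\coloneqq m_\odot(\id\otimes\reg_*)\varphi^\pi(u)-\pi(u)\qquad(u\in\Q\cG).
\]
We put $\ICF\coloneqq\Ialg\cap\QB^0$.
\end{defn}

\section{Realizations and the validity of the relations}\label{sec:real}

\subsection{Realizations}

Let $\Lambda$ be a commutative $K$-algebra with given elements $t_1,t_2,\dots$. Define a $\Lambda$-linear operator on $\Lambda[[z]]$ by
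\[
J\Bigl(\sum_{m\geq0}c_mz^m\Bigr)\coloneqq\sum_{m\geq1}t_mc_mz^m.
\]
Let $\cX$ be $\cF$ or $\cF_{\leq1}$. In both cases $\partial\cX\subset\Q\cX\otimes\Omega$. For a linear map $R\colon\Q\cX\to\Lambda[[z]]$, we write $R(u\otimes e)\coloneqq eR(u)$ for $e\in\Omega$, and $R^{(2)}(a\otimes v)\coloneqq R(a)R(v)$.

\begin{defn}
We call $R$ a realization of $\cX$ if $R(\LL(\emptyset))=1$, $R(\cC)\subset\Lambda$, and $R(u)=JR(\partial u)$ for all $u\in\cX\setminus\cC$.
\end{defn}

\begin{prop}\label{prop:real}
Every realization satisfies $R=R^{(2)}\circ\varphi$ on $\Q\cX$.
\end{prop}

\begin{proof}
By \eqref{eq:dS}, we have $R\circ S=J\circ R$; on $\LL(\emptyset)\otimes e_0$ both sides vanish. The claim is clear on $\cC$. For $u\notin\cC$, the $\Lambda$-linearity of $J$ and induction on the weight give $R^{(2)}(\varphi(u))=JR(\partial u)=R(u)$.
\end{proof}

\subsection{Two realizations}

For $u=\LL_{k_1,\dots,k_d}(x_1,\dots,x_d)\in\cF$, put
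\[
u[\bmm]\coloneqq\prod_{i=1}^dx_i^{m_i}t_{m_i}^{k_i}=\prod_{i=1}^d(x_i\cdots x_d)^{m_i-m_{i-1}}t_{m_i}^{k_i}.
\]
Its degree in $z$ is $\sum_i\varepsilon_i(m_i-m_{i-1})$. This is at most $m_d$, and it is positive if $u\notin\cC$. We denote the series $\sum_{\bmm}u[\bmm]\in\Lambda[[z]]$ by
\begin{itemize}
\item $E(u)$ when $\Lambda=\Q((q))$ and $t_m=1/(1-q^m)$;
\item $M(u)$ when $\Lambda=K[[t_1,t_2,\dots]]$ and the $t_m$ are indeterminates.
\end{itemize}
Each coefficient of $E(u)$ converges $q$-adically by \eqref{eq:tail}.

\begin{lem}\label{lem:geom}
The map $E$ is a realization of $\cF$, and $M$ is a realization of $\cF_{\leq1}$.
\end{lem}

\begin{proof}
For $R\in\{E,M\}$ and any $D_jv$ arising from a standard path, we have
\begin{equation}\label{eq:geom}
R(D_jv)=\sum_{\bmm}v[\bmm]/t_{m_j}.
\end{equation}
This is obvious for $k_j>1$. For $k_j=1$ it is the geometric sum
\[
\sum_{m_{j-1}<m<m_{j+1}}x_j^m=\frac{x_j}{1-x_j}\,x_j^{m_{j-1}}-\frac{1}{1-x_j}\,x_j^{m_{j+1}},
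\]
where for $j=d$ the upper bound and the last term are absent and $x_d\in zq^{\Z}$.

For $R=E$, the right side of \eqref{eq:geom} is $E(v)-E(v|_{x_j\to qx_j})$. Summing along the path gives $E(\partial u)=E(u)(z)-E(u)(qz)$. If $u\notin\cC$, then $E(u)$ has no constant term, so $JE(\partial u)=E(u)$.

If $x_j$ is the only argument of $u$ depending on $z$, then $\partial u=D_ju$ and $u[\bmm]$ has degree $m_j$ in $z$. Thus $J$ restores the factor $t_{m_j}$ removed in \eqref{eq:geom}, and $JM(\partial u)=M(u)$.
\end{proof}

\subsection{Validity}

Let $\widetilde Z\colon\mathcal{S}\to\Q[[q]]$ be the algebra homomorphism extending $Z$.

\begin{thm}\label{thm:valid}
We have $\Ialg\subset\ker\widetilde Z$, and hence $\ICF\subset\ker Z$.
\end{thm}

\begin{proof}
Let $u\in\cG$, and write $\varphi^\pi(u)=\sum_{i,j}a_i\otimes(w_{ij}*b_0^{*j})$ with $a_i,w_{ij}\in\QB^0$. By \eqref{eq:beta}, we have $E=Z\circ\pi$ on $\cC$ and $E=L\circ\pi$ on $\cC^0_z$. So Proposition \ref{prop:real} gives
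\[
E(u)=\sum_{i,j}Z(a_i)\,L(w_{ij}*b_0^{*j}).
\]
Add up the coefficients of $z^0,\dots,z^N$. On the left we obtain $E(u)(1)=Z(\pi(u))$ except for some terms with $m_d>N$, and these are divisible by $q^N$ because $s_d\geq1$. By \eqref{eq:ZN},
\[
Z(\pi(u))\equiv\sum_{i,j}Z(a_i)Z(w_{ij})N^j\pmod{q^N}.
\]
The coefficients of a fixed power of $q$ on the two sides are polynomials in $N$ that agree for all large $N$. Their constant terms therefore agree, which says that $\widetilde Z(\cf(u))=0$.
\end{proof}

\section{The stuffle product relations}\label{sec:stuffle}

\begin{lem}\label{lem:inj}
The map $M^{(2)}$ is injective on $\Q\cC\otimes\Q\cC_z^0$.
\end{lem}

\begin{proof}
We first show that, for each $n\geq0$, the series $M(u)$ with $u\in\cF$ are linearly independent over $K[t_1,\dots,t_n]$. In a nontrivial relation $\sum c_uM(u)=0$, choose an index $\bk$ of maximal weight among those that occur. View the relation as a series in $t_{n+1},t_{n+2},\dots$. The coefficient of $t_{m_1}^{k_1}\cdots t_{m_d}^{k_d}$ is
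\[
\sum_{u=\LL_{\bk}(x_1,\dots,x_d)}c_u\,x_1^{m_1}\cdots x_d^{m_d}=0\qquad(n<m_1<\dots<m_d).
\]
These tuples form a semigroup that generates $\Z^d$, so this contradicts the linear independence of distinct characters.

Now let $\sum_{a\in\cC}M(a)M(v_a)=0$ with $v_a\in\Q\cC_z^0$. The coefficient of $z^n$ in $M(v_a)$ lies in $K[t_1,\dots,t_n]$, so it vanishes by the first paragraph. Thus $M(v_a)=0$, and the case $n=0$ gives $v_a=0$.
\end{proof}

\begin{thm}\label{thm:stuffle}
For all $w,w'\in\QB^0$, we have $w\odot w'-w*w'\in\Ialg$.
\end{thm}

\begin{proof}
Regard symbols as words in the letters $(k_i,x_i)$, and define their stuffle product by \eqref{eq:stuffle} with $(k,x)\diamond(k',x')\coloneqq(k+k',xx')$. Let $a\in\cC$ and $v\in\cC_z^0\cap\cG$. All terms of $a*v$ lie in $\cF_{\leq1}\cap\cG$. Proposition \ref{prop:real} and the product rule for nested sums give
\[
M^{(2)}(\varphi(a*v))=M(a*v)=M(a)M(v).
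\]
Hence $\varphi(a*v)=a\otimes v$ by Lemma \ref{lem:inj}. Since $\pi$ respects $\diamond$ on letters, it respects $*$, and so
\[
\cf(a*v)=\pi(a)\odot\pi(v)-\pi(a)*\pi(v).
\]
Finally, $\pi$ sends the letter $(k,q^k)$ to $b_k$ and the difference $(1,1)-(1,q)$ to $b_0$. So the elements $\pi(a)$ span $\QB^0$, and so do the elements $\pi(v)$.
\end{proof}

\section{The duality relations}\label{sec:dual}

\subsection{The dualities and Hirose's conjecture}

A word in the letters $X,Y_0,Y_1$ that does not begin with $X$ has the form
\begin{equation}\label{eq:W}
W=Y_{\mu_1}X^{k_1-1}\cdots Y_{\mu_d}X^{k_d-1}\qquad(d\geq0).
\end{equation}
It is admissible if, in addition, it does not end with $Y_1$. Let $\tau$ be the anti-automorphism that exchanges $X$ and $Y_1$ and fixes $Y_0$. It preserves admissibility. For admissible $W$, put
\[
\theta(W)\coloneqq\sum_{\varepsilon}(-1)^{\sum_i\mu_i\varepsilon_i}\,\LL_{\bk}(x_1,\dots,x_d)\in\Q\cF^0,\qquad x_i=z^{\varepsilon_i-\varepsilon_{i+1}}q^{k_i-1+\varepsilon_{i+1}},
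\]
where $1-\mu_i\leq\varepsilon_i\leq1$ and $\varepsilon_{d+1}=0$.

The admissible words without $Y_0$ correspond to the BZ-admissible indices $\bk$, that is, those with $d=0$ or $k_d\geq2$. For such a word we write $\Theta(\bk)\coloneqq\theta(W)$, and $\bk^\dagger$ denotes the index of $\tau W$. Put
\[
F_{\BZ}(\bk)\coloneqq(b_{k_1}+b_{k_1-1})\cdots(b_{k_d}+b_{k_d-1}),\qquad F_{\SZ}(\bk)\coloneqq b_{k_1-1}\cdots b_{k_d-1}.
\]
The spaces $I^{\BZ}_{\mathrm{dual}}$ and $I^{\SZ}_{\mathrm{dual}}$ of duality relations are spanned by the elements $F_{\BZ}(\bk)-F_{\BZ}(\bk^\dagger)$ and $F_{\SZ}(\bk)-F_{\SZ}(\bk^\dagger)$, respectively. If we give $b_k$ degree $k$, the leading term of $F_{\BZ}(\bk)$ is $b_{k_1}\cdots b_{k_d}$. The $F_{\BZ}(\bk)$ are therefore a basis of their span $V_{\BZ}$, and $F_{\BZ}(\bk)\mapsto F_{\BZ}(\bk^\dagger)$ defines an involution $\tau_{\BZ}$ of $V_{\BZ}$.

\begin{conjecture}[{\cite[Conjecture 37]{Hi}}]\label{conj}
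For every admissible word $W$,
\[
\varphi^\pi(\theta(W))\in V_{\BZ}\otimes\QB\qquad\text{and}\qquad\varphi^\pi(\theta(\tau W))=(\tau_{\BZ}\otimes\id)\,\varphi^\pi(\theta(W)).
\]
\end{conjecture}

The case of words without $Y_0$ is \cite[Conjecture 38]{Hi}.

\subsection{The inclusion of the dualities}

\begin{thm}\label{thm:dual}
If Conjecture \ref{conj} holds for words without $Y_0$, then $I^{\BZ}_{\mathrm{dual}}+I^{\SZ}_{\mathrm{dual}}\subset\ICF$.
\end{thm}

\begin{proof}
Let $\bk$ be nonempty and BZ-admissible. Put $u\coloneqq\Theta(\bk)-\Theta(\bk^\dagger)$ and $c\coloneqq F_{\BZ}(\bk)-F_{\BZ}(\bk^\dagger)$. Both $u$ and $u(qz)$ lie in $\Q\cG$, and
\[
\pi(u)=0,\qquad\pi(u(qz))=F_{\SZ}(\bk)-F_{\SZ}(\bk^\dagger).
\]
Indeed, the exponents in $\Theta(\bk)$ do not involve $\varepsilon_1$, so the terms cancel in pairs under $\pi$. After the substitution the exponents are $k_i-1+\varepsilon_i$, and the sum over $\varepsilon_i$ is $\beta^{k_i-1}(1+\beta)-\beta^{k_i}=b_{k_i-1}$.

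We prove $c\in\ICF$ by induction on $|\bk|$. The term $\varepsilon=0$ of $\Theta(\bk)$ contributes $F_{\BZ}(\bk)\otimes1$ to $\varphi^\pi(\Theta(\bk))$. The remainder has first factors of degree less than $|\bk|$, so by hypothesis these can be taken among the $F_{\BZ}(\ba)$ with $|\ba|<|\bk|$. Applying $(\id-\tau_{\BZ})\otimes\id$ and the induction hypothesis, we get
\[
\varphi^\pi(u)\equiv c\otimes1\pmod{\ICF\otimes\QB}.
\]
The relation $\cf(u)$ now gives $c\in\ICF$. It follows that $\varphi^\pi(u)\in\ICF\otimes\QB$.

The operators $\partial$ and $S$ commute with the substitution $z\mapsto qz$, and hence so does $\varphi$. In particular, each symbol $v$ occurring as a second factor of $\varphi(u)$ satisfies $v,v(qz)\in\cC_z^0$. Then $\pi(v)=\iota(\pi(v(qz)))$, where $\iota\colon\QB^0\to\QB$ fixes $1$ and sends $wb_j$ to $w(b_j+b_{j-1})$. As $\iota$ is injective, $\varphi^\pi(u(qz))$ also lies in $\ICF\otimes\QB$. The relation $\cf(u(qz))$ gives $F_{\SZ}(\bk)-F_{\SZ}(\bk^\dagger)\in\ICF$.
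\end{proof}

This completes the proof of the main result of \cite{Hi}.

\section{Proof of the conjecture}\label{sec:conj}

We construct a third realization, which determines $\varphi^\pi$ on all of $\Q\cF^0$. We then show that its values on the elements $\theta(W)$ satisfy a $q$-difference equation invariant under $\tau$.

\subsection{Limits with values in words}

Put $\cO\coloneqq K[y,(1-q^jy)^{-1}\mid j\in\Z]$, and regard $\beta=y/(1-y)$ as an element of $\cO$. Let $\cH$ be the space of series $f=\sum_Nf_NT^N\in K[[T]]$ such that
\begin{equation}\label{eq:H}
f_N=\sum_wr_w(q^N)Z_N(w)\qquad\text{for all large }N,
\end{equation}
where $w$ runs over finitely many words in the $b_k$ and $r_w\in\cO$. We have
\[
Z_N(wb_k)-Z_{N-1}(wb_k)=\beta(q^N)^kZ_{N-1}(w).
\]
So the shifted sequence $f_{N+1}$ also has the form \eqref{eq:H}, with coefficients $r'_w$ given by
\begin{equation}\label{eq:shift}
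r'_w(y/q)=r_w(y)+\sum_k\beta^kr_{wb_k}(y).
\end{equation}
This transformation is triangular and hence invertible. Therefore $T\cH\subset\cH$.

\begin{lem}\label{lem:H}
The $r_w$ in \eqref{eq:H} are determined by $f$, and $\cH$ is stable under division by $1-T$.
\end{lem}

\begin{proof}
We begin with an observation: if $r\in K(y)$ and $r(y/q)-r(y)\in K[\beta]$, then $r$ is constant. Indeed, if $r$ had a pole in $\overline{K}^\times$, the extreme poles in its $q^\Z$-orbit would give two distinct poles of the difference. So $r$ is a Laurent polynomial. The difference then has no pole at $y=1$, so it is constant, and this forces $r$ to be constant.

Suppose that $\sum_wr_w(q^N)Z_N(w)=0$ for large $N$, with $r_w\in K(y)$ not all zero. Order words by length and then lexicographically. Choose a relation whose largest word $w_0$ is minimal, and normalize $r_{w_0}=1$. Clearly $w_0$ is nonempty, say $w_0=w_1b_l$. The relation with coefficients $r'_w-r_w$ involves only smaller words, so $r'_w=r_w$ for all $w$. By \eqref{eq:shift} and the observation, the $r_w$ with $w$ of maximal length are constant. The same argument for $w=w_1$ then gives $\sum_k\beta^kr_{w_1b_k}=0$, which contradicts $r_{w_0}=1$.

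For the second claim, we must show that partial sums of a sequence of the form \eqref{eq:H} have this form again. Finitely many terms affect them only by an eventual constant. By shifting, it suffices to treat $f_N=r(q^N)Z_{N-1}(w)$ with $r\in\cO$. The space $\cO$ is spanned by the $y^n$ with $n\geq1$ and the $\beta(q^jy)^k$ with $k\geq0$, so we can write
\[
r(y)=\sum_kc_k\beta^k+s(y)-s(y/q)\qquad(c_k\in K,\ s\in\cO).
\]
Then $F_N\coloneqq\sum_kc_kZ_N(wb_k)+s(q^N)Z_N(w)$ satisfies
\[
F_N-F_{N-1}=f_N+s(q^N)\bigl(Z_N(w)-Z_{N-1}(w)\bigr).
\]
The last term vanishes if $w$ is empty. Otherwise it has the same form as $f_N$ with a shorter word, and we conclude by induction.
\end{proof}

We may thus define $K$-linear maps from $\cH$ to $\KB\coloneqq K\otimes\QB$ by
\[
\Lim f\coloneqq\sum_wr_w(0)\,w,\qquad\ev f\coloneqq\Lim\frac{f}{1-T}.
\]
We extend them coefficientwise to $\cH[[z]]$. By construction $\ev L(w)(T)=w$; in particular, $L$ is injective. The subspace $\cN\coloneqq\{f(qT)\mid f\in\cH\}$ of $\cH$ contains $1$, is stable under multiplication by $T$, and is killed by $\Lim$. Hence
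\begin{equation}\label{eq:ev}
\ev(pf)=p|_{T=1}\cdot\ev f\qquad(p\in K[T][[z]],\ f\in\cN[[z]]).
\end{equation}

From now on $t_m=1/(1-q^m)$. Put $G(T)\coloneqq T/(1-T)$, and $E(u;T)\coloneqq\sum_{\bmm}u[\bmm]T^{m_d}$ for $u\in\cF$.

\begin{prop}\label{prop:formula}
For $u\in\cF$, we have $E(u;T)\in\cN[[z]]$. For $u\in\cF^0$, the series $\cE(u)\coloneqq\ev E(u;T)$ satisfies
\[
\cE(u)=(\id\otimes L)\,\varphi^\pi(u)\qquad\text{in }\KB[[z]].
\]
\end{prop}

\begin{proof}
Let $u\in\cF^n$. We obtain $E(u;T)$ from $1$ by two operations for each $i=1,\dots,d$: multiply by $G((zq^n)^{\varepsilon_i}T)$, and then multiply the coefficient of $T^N$ by $q^{s_iN}(1-q^N)^{-k_i}$ for $N\geq1$. All these operations preserve $\cH[[z]]$. They also preserve $\cN[[z]]$, except for multiplication by $G(T)$. By \eqref{eq:tail}, each such exception is followed at some point by an operation with $s_j\geq1$, which maps $\cH[[z]]$ into $\cN[[z]]$. This proves the first claim.

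Now repeat the computation \eqref{eq:geom} with the extra factor $T^{m_d}$. The only change occurs for $j=d$ and $k_d=1$, where the coefficient $G(x_d)$ becomes $G(x_dT)$. By \eqref{eq:ev}, this change disappears under $\ev$. Thus $\cE(\partial u)=\cE(u)(z)-\cE(u)(qz)$, and $\cE$ is a realization of $\cF$ with $\Lambda=(\KB,*)$. For $a\in\cC$ we have $E(a;T)=L(\pi(a))(T)$, so $\cE(a)=\pi(a)$. For $v\in\cC_z^0$ we have $E(v;T)=L(\pi(v))(zT)\in K[T][[z]]$, so $\cE(v)=L(\pi(v))(z)$. Proposition \ref{prop:real} finishes the proof.
\end{proof}

\subsection{A self-dual $q$-difference equation}

In $\cP\coloneqq K[[z]]\langle\langle X,Y_0,Y_1\rangle\rangle$, put
\begin{gather*}
A\coloneqq1+X,\qquad B\coloneqq1+Y_1,\qquad C\coloneqq1+X+Y_1-Y_0,\\
g\coloneqq AB-zC,\qquad B'\coloneqq gBg^{-1},\qquad C'\coloneqq B'CB^{-1}.
\end{gather*}
Then $B'A-zC'=B'gB^{-1}=g$. Comparing coefficients of the central variable $T$, we obtain
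\begin{equation}\label{eq:exchange}
(1-B'T)(A-zCT)=(A-zC'T)(1-BT).
\end{equation}
Let $\sigma$ be the continuous $K[[z]]$-algebra endomorphism of $\cP$ sending $A,B,C$ to $A,B',C'$, and put $\Gamma(P)\coloneqq\sigma(P)g$.

\begin{lem}\label{lem:Gamma}
The map $\Gamma$ preserves $X\cP+\cP Y_1$ and commutes with $\tau$. For every word $W$, the difference $\Gamma(W)-(1-z)W$ involves only words longer than $W$.
\end{lem}

\begin{proof}
The first claim follows from $\sigma(X)=X$ and $\sigma(Y_1)g=gY_1$. The last holds because $g$ has constant term $1-z$, while $B'-B$ and $C'-C$ have no terms of length less than two.

The map $\tau$ exchanges $A$ and $B$ and fixes $C$ and $g$. Hence the anti-automorphism $\tau'(P)\coloneqq g\tau(P)g^{-1}$ exchanges $A$ and $B'$ and fixes $g$. It therefore fixes $zC'=B'A-g$. Thus $\tau'\sigma=\sigma\tau$ on $A,B,C$, and so on all of $\cP$. Finally, $\tau(\Gamma(P))=\tau'(\sigma(P))g=\Gamma(\tau P)$.
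\end{proof}

We identify $\cP/(X\cP+\cP Y_1)$ with the space of series in admissible words. Both $\Gamma$ and $\tau$ act on it, and they extend linearly to series with coefficients in $U[[z]]$ for any $K$-vector space $U$.

\begin{prop}\label{prop:eq}
The series $\Phi(z)\coloneqq\sum_{W\text{ admissible}}\cE(\theta(W))\,W$ satisfies
\begin{equation}\label{eq:Phi}
(1-z)\Phi(z)=\Gamma\bigl(\Phi(qz)\bigr).
\end{equation}
\end{prop}

\begin{proof}
For every word \eqref{eq:W}, put
\[
\psi_W(T)\coloneqq\sum_{\bmm}T^{m_d}\prod_{i=1}^d\frac{q^{(k_i-1)m_i}}{(1-q^{m_i})^{k_i}}\Bigl(\mu_i+(-1)^{\mu_i}q^{m_{i-1}}z^{m_i-m_{i-1}}\Bigr).
\]
This equals $E(\theta(W);T)$ when $W$ is admissible. Writing $\Delta f\coloneqq f(T)-f(qT)$, we have
\begin{align*}
\Delta\psi_{WX}&=\psi_W(qT)\qquad(W\neq1),\\
\Delta\psi_{WY_0}&=G(zT)\psi_W(qT),\\
\Delta\psi_{WY_1}&=G(T)\psi_W(T)-G(zT)\psi_W(qT).
\end{align*}
In particular, every $\psi_W$ lies in $\cH[[z]]$. Let $\equiv$ denote congruence modulo the right ideal $X\cP[[T]]$. For $\Psi(T)\coloneqq\sum_W\psi_W(T)W$, the three identities say that
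\begin{equation}\label{eq:Psi}
\Psi(T)\,\frac{1-BT}{1-T}\equiv\Psi(qT)\,\frac{A-zCT}{1-zT},\qquad\Psi(0)\equiv1.
\end{equation}
Since $1-q^NA$ is invertible for $N\geq1$, these conditions determine $\Psi$ up to congruence.

Put $\Psi'\coloneqq\sigma(\Psi|_{z\to qz})$ and $\Xi(T)\coloneqq\Psi'(T)(A-zC'T)/(1-zT)$. Replacing $z$ by $qz$ in \eqref{eq:Psi} and then applying $\sigma$ gives
\begin{equation}\label{eq:Xi}
\Psi'(T)\,\frac{1-B'T}{1-T}\equiv\Xi(qT).
\end{equation}
Multiply on the right by $(A-zCT)/(1-zT)$ and use \eqref{eq:exchange}. As $\Xi(0)=A\equiv1$, we find that $\Xi$ satisfies \eqref{eq:Psi}. Hence $\Xi\equiv\Psi$. Now $A-zC'T=(1-B'T)A+gT$ and \eqref{eq:Xi} give
\[
(1-zT)\Psi(T)\equiv(1-T)\Psi(qT)A+T\,\Gamma\bigl(\Psi(T)|_{z\to qz}\bigr).
\]
Pass to the quotient by $X\cP+\cP Y_1$. There, the coefficients of $\Psi(T)$ lie in $\cN[[z]]$ by Proposition \ref{prop:formula}, and those of $\Psi(qT)A$ lie in $\cN[[z]]$ by definition. Applying $\ev$ and using \eqref{eq:ev}, we obtain \eqref{eq:Phi}.
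\end{proof}

\begin{thm}\label{thm:conj}
Conjecture \ref{conj} is true. Consequently, $I^{\BZ}_{\mathrm{dual}}+I^{\SZ}_{\mathrm{dual}}\subset\ICF$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:Gamma}, equation \eqref{eq:Phi} expresses the coefficient of $W$ in $\Phi(z)-\Phi(qz)$ as a $K[[z]]$-linear combination of coefficients of shorter words in $\Phi(qz)$. By induction on the length, any solution with coefficients in a space $U[[z]]$ that vanishes at $z=0$ is zero.

In $\Phi(0)$, the word without $Y_0$ of index $\bk$ has coefficient $F_{\BZ}(\bk)$, and every word containing $Y_0$ has coefficient $0$. Taking $U=\KB/(K\otimes V_{\BZ})$, we see that $\Phi$ has coefficients in $(K\otimes V_{\BZ})[[z]]$. Now apply $\tau_{\BZ}$ to the coefficients of $\Phi$ and $\tau$ to its words. By Lemma \ref{lem:Gamma}, the result is again a solution of \eqref{eq:Phi}. It has the same value at $z=0$, so it equals $\Phi$. Thus
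\[
\cE(\theta(W))\in(K\otimes V_{\BZ})[[z]],\qquad\cE(\theta(\tau W))=\tau_{\BZ}\bigl(\cE(\theta(W))\bigr).
\]
By Proposition \ref{prop:formula} and the injectivity of $L$, these are the two assertions of Conjecture \ref{conj}. The inclusion follows from Theorem \ref{thm:dual}.
\end{proof}

\section{Remaining questions}\label{sec:further}

\begin{itemize}
\item \textbf{Other paths.} The series $\cE(u)$ is defined without reference to a path. So any ordering of the substitutions for which Lemma \ref{lem:path} holds gives the same map $\varphi^\pi$, as expected in \cite[Section 8]{Hi}. We have not treated paths that leave $\cF^n\cup\cF^{n+1}$.
\item \textbf{The reverse inclusion.} By Theorems \ref{thm:stuffle} and \ref{thm:conj}, $\ICF$ contains the ideal of $(\QB^0,*)$ generated by $I^{\SZ}_{\mathrm{dual}}$. That ideal is expected to be all of $\ker Z$ (see \cite[Section 1]{Hi}). Can one show directly that it equals $\ICF$?
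\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:path}}\label{app:path}

Replacing $z$ by $zq^{-n}$ shifts all levels equally, so we may assume $n=0$. Put $h_i\coloneqq\varepsilon_i-\varepsilon_{i+1}$. Position $i$ has level $s_i$ if $h_i=1$, and level $1-s_i$ if $h_i=-1$.

We first check \eqref{eq:tail} along the path. Let $\varepsilon_p=0$. The positions $i\geq p$ with $h_i\neq0$ form consecutive pairs $a<b$ with $h_a=-1$ and $h_b=1$. The exponent of $x_ax_b=q^{s_a+s_b}$ falls below its initial value only if $a$ is treated before $b$, and then only by one. This order requires $1-s_a<s_b$, that is, $s_a+s_b\geq2$. So the exponent of each pair stays nonnegative, and stays positive if it was positive. The other arguments do not change. Hence $x_p\cdots x_d$ remains a positive power of $q$.

Next we check \eqref{eq:bounds}. A step of level at most $0$ either raises an exponent from $0$ to $1$ or lowers a positive exponent by one. These steps come first, and so they stay in $\cF^0$. Read the other steps backwards from $u(qz)$, which lies in $\cF^1$ with the same exponents $s_i$. Undoing a step of level at least $1$ again either raises an exponent from $0$ to $1$ or lowers a positive exponent by one. So these steps stay in $\cF^1$.

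Finally, a step in $\cF^{n'}$ at position $j$ contributes $\pm D_jv$, where $v$ is the end with the smaller $j$-th exponent. That exponent is at most $k_j-1$. If $k_j>1$, it follows that $v_\downarrow\in\cF^{n'}$. If $k_j=1$, then $x_j=(zq^{n'})^{\pm1}$, so both coefficients in $D_jv$ lie in $\Omega^{n'}$. Multiplying a neighbouring argument by $x_j$ does not change its exponent, and the products $x_i\cdots x_d$ of the new symbols are among those of $v$. Hence $v_\leftarrow,v_\rightarrow\in\Q\cF^{n'}$. \qed

\end{document}
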